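\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}
\title{The mean field limit of extended charges\\ for radii above the Boltzmann--Grad scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Vlasov--Poisson equation in any dimension $d\ge3$ is derived from $N$ extended charges with independent initial data and radius $r_N\ge N^{-\delta}$, for every $\delta<\frac1{d-1}$. For $d\ge4$, earlier methods stop at the interparticle distance, $\delta<\frac1d$. The densities are assumed to be bounded, but not smooth. We obtain convergence in the Wasserstein distance $W_2$, convergence of all trajectories, and uniform convergence of the force field. For the last statement the range of $\delta$ is optimal. We also show that the cut-off cannot be dropped from the first statement: for gravitational forces in $d\ge4$ it fails when $\delta>\frac2{d-2}$.
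\end{abstract}

\section{Introduction}
The subject of this paper is the particle approximation of the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+p\cdot\nabla_qf+E_t\cdot\nabla_pf=0,\qquad E_t=k*\rho_t,\qquad \rho_t=\int f_t\,\dd p,
\end{equation}
for $(q,p)\in\IR^d\times\IR^d$, $d\ge3$. The kernel is $k(q)=\sigma q/|q|^d$, with $\sigma=1$ for a plasma and $\sigma=-1$ for gravitating matter.\\

\noindent\textbf{Derivations with a cut-off.} For Lipschitz forces the mean field limit is classical \cite{BH,Dob}. Hauray and Jabin \cite{HJ} treated singularities weaker than Coulomb's. Lazarovici \cite{Laz} derived \eqref{VP} in all dimensions from charges of radius $r_N\ge N^{-\delta}$, $\delta<\frac1{d(d+2)}$. He assumed only bounded densities, as in Loeper's uniqueness theorem \cite{Loe}, and a finite moment. Lazarovici and Pickl \cite{LP} reached $\delta<\frac13$ for $d=3$; in dimension $d$ their method corresponds to $\delta<\frac1d$ (see also \cite{GP}). For regular data in $d=3$, Gra\ss{} \cite{Gra} obtained $\delta<\frac7{18}$, and Feistl-Held and Pickl \cite{FP} obtained $\delta<\frac5{12}$.\\

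\noindent\textbf{Derivations without a cut-off.} Duerinckx and Serfaty treated monokinetic data \cite{Ser}, and Duerinckx and Jabin regular solutions in $d=2$ \cite{DJ}. He and Lin \cite{HL1,HL2} recently treated point particles in $d=3$, for $f_0\in C_c^\infty$ and on a short time interval determined by $f_0$. The method of \cite{DJ2} allows forces of order $|q|^{-\alpha}$ with $\alpha<\frac{d+1}2$ at best, whereas the Coulomb exponent is $d-1$. For $d\ge4$ and data that are not monokinetic, we know of no earlier derivation of \eqref{VP} with a cut-off below the interparticle distance $N^{-1/d}$.\\

\noindent\textbf{The present result.} For $d\ge3$, under the hypotheses of \cite{Laz}, we extend the range to
\[
\delta<\tfrac1{d-1}.
\]
The endpoint is the Boltzmann--Grad scaling $Nr_N^{d-1}\sim1$, in which a charge overlaps with about one other charge per unit time. It is also the exact exponent at which uniform convergence of the force field breaks down. Since all trajectories converge to mean field characteristics, molecular chaos is propagated.\\

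\noindent\textbf{Comparison of methods, open problems.} Several ingredients come from earlier work. The comparison with independent characteristics and the Gronwall estimate with rate $\sqrt{\log N}$ are from \cite{LP,Laz}. Integrating the force over an encounter, and sorting encounters by relative velocity, goes back to Hauray and Jabin \cite{HJ}. Allowing larger errors for particles with slow encounters is the idea of \cite{Gra,FP}. He and Lin \cite{HL1} keep the exact dynamics inside small groups and test the fluctuations along paths that depend on the sample; we do both in a simple form. The new element is a recursive definition of the error allowed for each particle, together with a counting argument which shows that the particles with large errors are sparse along every path (Lemma \ref{L:sparse}).

One would like to have the theorem of \cite{Laz} with no lower bound on $r_N$. We prove that this is false for $\sigma=-1$ and $d\ge4$: there the critical exponent for convergence in $W_2$ lies between $\frac1{d-1}$ and $\frac2{d-2}$. We do not determine it. Nor do we settle whether, for $d\ge4$, the cut-off can be removed for repulsive forces or in a weaker metric. The case $d=2$ is not treated.

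\section{The microscopic model}
Let $\chi\in C_c^\infty(\IR^d)$ be radial and non-negative, with integral one and support in the unit ball. Put $\chi_r=r^{-d}\chi(\cdot/r)$ and $k_r=\chi_r*k*\chi_r$. By Newton's theorem, $k_r=k$ on $\{|q|\ge2r\}$. By scaling,
\begin{equation}\label{kernel}
|k_r(q)|\le C(|q|\vee r)^{1-d},\qquad |\nabla k_r(q)|\le C(|q|\vee r)^{-d},
\end{equation}
and $k_r=-\nabla\Phi_r$ with $\Phi_r$ even and $|\Phi_r|\le Cr^{2-d}$. Here $\vee$ and $\wedge$ denote maximum and minimum.

Let $r=r_N\to0$. The charges $Z_i=(q_i,p_i)$ move according to
\begin{equation}\label{micro}
\dot q_i=p_i,\qquad \dot p_i=E^\mu_t(q_i),\qquad E_t^\mu(q):=\frac1N\sum_{j=1}^Nk_r(q-q_j(t)).
\end{equation}
There is no self-force, because $k_r(0)=0$. We write $z_i=Z_i(0)$ and $\mu^N_t=\frac1N\sum_i\delta_{Z_i(t)}$.

\subsection{The regularized equation and its characteristics}
Let $f^N$ be the solution of \eqref{VP} with $k_r$ in place of $k$ and with initial datum $f_0$. Its charge density is $\rho^N_t$ and its field is $E^N_t=k_r*\rho_t^N$. The characteristic flow $\varphi^N_t(z)=(x_z(t),v_z(t))$ is defined by
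\[
\dot x_z=v_z,\qquad \dot v_z=E^N_t(x_z),\qquad \varphi^N_0(z)=z.
\]
It preserves volume and transports $f_0$ to $f_t^N$, so that $\|f_t^N\|_\infty=\|f_0\|_\infty$. We abbreviate $(x_i,v_i)=(x_{z_i},v_{z_i})$.

\subsection{The class of solutions}
We use the hypotheses of \cite{Laz}.

\begin{Assumption}\label{Ass}
The probability density $f_0$ is bounded and has a finite moment of some order $\nu>4$. Equation \eqref{VP} has a solution $f$ on $[0,T]$ with datum $f_0$, and $\|\rho_t\|_\infty,\|\rho_t^N\|_\infty\le C_0$ for all $t\le T$ and all large $N$.
\end{Assumption}

\noindent The field $E_t$ is then bounded and log-Lipschitz, and $f_t$ is the image of $f_0$ under the associated flow $\varphi_t$. For bounded $f_0$ of compact support, the assumption holds for some $T>0$ in every dimension, and for all $T$ if $d=3$; see \cite{Laz}.

\section{Statement of the results}
We denote by $W_2$ the quadratic Wasserstein distance on $\IR^{2d}$. In Definition \ref{D:adm} we single out a set of \emph{admissible} initial configurations. It is described in terms of the mean field trajectories $\varphi^N_t(z_i)$ alone.

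\begin{Proposition}[Deterministic result]\label{P:det}
Let Assumption \ref{Ass} hold and let $r_N\ge N^{-\delta}$ with $\delta<\frac1{d-1}$. For large $N$, every admissible configuration satisfies, for all $t\le T$,
\begin{gather}
\max_i|Z_i(t)-\varphi_t^N(z_i)|\le N^{-\frac1{2(d-1)}},\label{det1}\\
\sup_{q\in\IR^d}\#\{j:|q_j(t)-q|\le b\}\le e^{C\sqrt{\log N}}(1+Nb^d),\qquad N^{-\delta}\le b\le1.\label{det2}
\end{gather}
\end{Proposition}

\noindent Let $\IP_0=f_0^{\otimes N}$ be the law of the initial configuration.

\begin{Theorem}[Typicality result]\label{T:main}
Let $d\ge3$ and $\sigma=\pm1$, and let Assumption \ref{Ass} hold. Suppose that
\[
N^{-\delta}\le r_N\to0\qquad\text{with}\qquad\delta<\frac1{d-1}.
\]
For every $\epsilon>0$ there are $c,C>0$ such that, for large $N$ and with $\IP_0$-probability at least $1-CN^{1-\frac\nu2+\frac\nu{2d}}$, the following hold for all $t\le T$:
\begin{align}
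W_2(\mu_t^N,f_t)&\le r_N^{1-\epsilon}+N^{-\frac1{2d}+\epsilon},\label{main1}\\
\max_i|Z_i(t)-\varphi_t(z_i)|&\le r_N^{1-\epsilon}+N^{-\frac1{2(d-1)}},\label{main2}\\
\|E^\mu_t-E_t\|_\infty&\le r_N^{1-\epsilon}+N^{-c}.\label{main3}
\end{align}
\end{Theorem}

\begin{Theorem}[Necessity of a cut-off]\label{T:neg}
Let Assumption \ref{Ass} hold.
\begin{enumerate}[i)]
\item For every configuration, $\|E_t^\mu-E_t\|_\infty\ge N^{-1}(2r_N)^{1-d}-Cr_N$. Hence the field does not converge uniformly if $r_N=N^{-\delta}$ with $\delta\ge\frac1{d-1}$.
\item Let $d\ge4$ and $\sigma=-1$, let $f_0$ have compact support, and suppose that $N^2r_N^{d-2}\to0$. Then, for some $c>0$,
\[
\liminf_{N\to\infty}\IP_0\Bigl[\sup_{t\le T}W_2(\mu^N_t,f_t)\ge c\,(N^2r_N^{d-2})^{-1/2}\Bigr]>0.
\]
For $d\ge5$ this probability tends to one.
\end{enumerate}
\end{Theorem}

\begin{Remark}\mbox{}
\begin{enumerate}
\item For $d=4$ the bound on $\delta$ is $\frac13$, against $\frac1{24}$ in \cite{Laz} and $\frac14$ by the method of \cite{LP}.
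\item The exponent $\frac1{2d}$ in \eqref{main1} cannot be improved. Indeed, for small $c$, any $N$ balls of radius $cN^{-1/2d}$ carry at most half of the mass of $f_t$.
\end{enumerate}
\end{Remark}

\subsection{Sketch of the proof}
The following is a heuristic guide, for $r$ slightly larger than $N^{-1/(d-1)}$.
\begin{enumerate}
\item An encounter at relative speed $u$ transfers at most the momentum $\theta/u$, where $\theta=N^{-1}r^{2-d}\ll r$. Most particles therefore stay within distance $r$ of their characteristics. For them the force can be linearized.
\item A slow encounter may displace a particle by $\Delta=\theta/u\gg r$. We then allow it to hit any particle within distance $\Delta$ of its characteristic. This may displace further particles, and so on.
\item The displacement brings $N\Delta^{d-1}$ particles within reach, but the slow encounter costs a factor $u^{d+1}$ in probability. The product $N\theta^{d-1}u^2$ is small, so displaced particles are sparse.

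One has to follow this cascade from its origin. If we simply called a particle exceptional whenever it has a partner within distance $\Delta$ and speed $u$, a tube of radius $\Delta$ would meet about $(N\theta^{d-1})^2u^{3-d}$ exceptional particles. For $d\ge4$ this is too many.
\item The force on a displaced particle is estimated along its true path, which we approximate piecewise by translates of its characteristic.
\item Particles at relative speed of order $\sqrt\theta$ can form bound states. These groups have bounded size and are controlled by their energy.
\end{enumerate}

\section{The Gronwall argument}
Fix $\beta>0$; the probability of a non-admissible configuration will be $O(N^{-\beta})$. We may increase $\delta$, so we assume $\delta=\frac{1-\kappa}{d-1}$ with $0<\kappa\le\frac1{10d}$. Set
\begin{gather*}
r_0=N^{-\delta}\le r,\qquad \theta=N^{-1}r_0^{2-d}=N^{-\kappa}r_0,\\
J=\lceil(d-1)(\beta+2)\rceil,\qquad \eta=\frac{\kappa}{8d(J^2+1)},\\
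w_m=N^{2m\eta}\sqrt\theta,\qquad w=w_{J^2+1},\qquad s_*=N^{\eta-\kappa},\qquad y_0=N^{-\eta}r_0=\theta/s_*.
\end{gather*}
From $N\theta^{d-1}=N^{-\kappa(d-2)}$ we get
\begin{equation}\label{scales}
\begin{gathered}
g:=Nw^{2(d-1)}\le N^{-\kappa/2},\qquad \theta\le w^2\le N^{-\frac1{d-1}}\le y_0,\\
r_0\le\sqrt\theta\le w<s_*,\qquad N\theta^{d/2}\ge N^{1/6}.
\end{gathered}
\end{equation}
The \emph{dyadic scales} are the elements of $\cD=\{2^nr_0:n\ge0\}\cap(0,2]$. For $\ell\in\cD$ put $k^\ell=k_{\ell\vee r}$. This kernel satisfies \eqref{kernel} with $\ell$ in place of $r$. By Newton's theorem,
\begin{equation}\label{split}
|k_r-k^\ell|(q)\le C\sum_{b\in\cD,\,b\le2\ell}b^{1-d}\,1_{|q|\le b}\qquad(\ell\le1).
\end{equation}

Throughout, $N$ is large and constants do not depend on $N$. We write $X\preceq Y$ for $X\le e^{C\sqrt{\log N}}Y$. This notation absorbs constants and sums over $O(\log N)$ scales, and the factor it hides is smaller than any power of $N$.

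We use Gronwall's lemma in the following form. If $L\ge1$ and $X,V\ge0$ are bounded, with $X(t)\le\varepsilon+\int_0^tV$ and $V(t)\le\varepsilon+L\int_0^tX$, then
\begin{equation}\label{gronwall}
\sqrt L\,X(t)+V(t)\le2\sqrt L\,\varepsilon\,e^{\sqrt L\,t}.
\end{equation}
By \eqref{kernel}, the field $E^N_t$ is bounded and has Lipschitz constant $L=C\log N$. Applying \eqref{gronwall} forward and backward in time, we see that $\varphi^N_t$ and its inverse have Lipschitz constant at most $A_0$, where $A_0\preceq1$.

\begin{Lemma}[Duration of an encounter]\label{L:pass}
Let $u=|z-z'|>0$ and $\xi=x_z-x_{z'}$. Let $t_*\le T$, and let $\zeta\in C^1([0,t_*])$ satisfy $|\zeta|,|\dot\zeta|\le N^{-\eta/2}u$. Then for all $b>0$,
\[
\bigl|\{t\le t_*:|\xi+\zeta|\le b\}\bigr|\preceq\frac bu,\qquad
\frac1N\int_0^{t_*}(|\xi+\zeta|\vee b)^{1-d}\,\dd t\preceq\frac1{Nb^{d-2}u}.
\]
\end{Lemma}
\begin{proof}
We have $u/A_0\le|(\xi,\dot\xi)|\le A_0u$ and $|\ddot\xi|\le L|\xi|$. Cut $[0,t_*]$ into $\preceq1$ intervals on which $(\xi,\dot\xi)$ varies by at most $u/(8A_0)$. At the start of each interval, $|\xi|$ or $|\dot\xi|$ is at least $u/(2A_0)$. In the first case $|\xi+\zeta|\ge u/(4A_0)$ on the interval, so it contributes only if $T\preceq b/u$. In the second case the component of $\xi+\zeta$ in a fixed direction increases at speed at least $u/(4A_0)$. This proves the first bound. The second follows by summing over the scales $2^nb$, since $d\ge3$.
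\end{proof}

\subsection{Individual tolerances}
For $i\ne j$ put
\[
u_{ij}=|z_i-z_j|,\qquad \hat u_{ij}=u_{ij}\vee w,\qquad b_{ij}=\min_{t\le T}|x_i(t)-x_j(t)|.
\]

\begin{Definition}
The \emph{active pairs} form the smallest family with the following property. A pair $\{i,j\}$ with $\hat u_{ij}<s_*$ is active if
\begin{enumerate}[(R1)]
\item $Nb_{ij}^{d-1}\hat u_{ij}^2\le1$, or
\item $b_{ij}\le w^2/\hat u_{il}$ for some active pair $\{i,l\}$, or the same holds with $i$ and $j$ exchanged.
\end{enumerate}
A particle $i$ is \emph{marked} if it belongs to an active pair. In that case $s_i$ denotes the minimum of $\hat u_{ij}$ over the active pairs $\{i,j\}$. It is called \emph{deflected} if $s_i>w$ and \emph{trapped} if $s_i=w$.
\end{Definition}

\noindent Our first requirement on the configuration is:
\begin{itemize}
\item[(A0)] All $u_{ij}$ are at most $2N^{\beta+1}$, and every component of the graph with edges $\{u_{ij}\le w\}$ has at most $J$ particles.
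\end{itemize}
For each component we can then choose $m\in\{1,\dots,J^2\}$ such that no distance $u_{ij}$ within the component lies in $(w_m,w_{m+1}]$. As $2w_m\le w_{m+1}$, the relation $u_{ij}\le w_m$ is an equivalence relation on the component. For trapped $i$, the \emph{group} $\cC_i$ consists of the trapped particles equivalent to $i$. For all other $i$ we put $\cC_i=\{i\}$.

Let $\ell_i$ be the smallest dyadic scale that is at least
\[
r_0\ \ \text{($i$ unmarked)},\qquad N^\eta\theta/s_i\ \ \text{($i$ deflected)},\qquad w_m\ \ \text{($i$ trapped)}.
\]
The \emph{tolerance} of $i$ is $\Delta_i=r_0$ if $i$ is unmarked, and $\Delta_i=N^\eta\ell_i$ if $i$ is marked. In all cases we put $y_i=N^{-\eta}\ell_i\ge y_0\ge\theta$. The definitions give
\begin{equation}\label{tol}
\Delta_i\le2N^{-\eta}w\ \ \text{for all $i$},\qquad \Delta_i\le2N^{-\eta}w^2/s_i\ \ \text{for marked $i$}.
\end{equation}

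Let $\Lambda=\{a\in\frac{r_0}{2\sqrt d}\mathbb Z^d:|a|\le w\}$. A \emph{test curve} of $i$ is a translate $\gamma=x_i+a$ with $a\in\Lambda$ and $|a|\le2\Delta_i$. Every vector of length at most $\Delta_i$ lies within $r_0/4$ of such an $a$. We put
\[
M_{\gamma,\ell}(z)=\frac1N\int_0^T(|\gamma-x_z|\vee\ell)^{1-d}\,\dd t.
\]

\begin{Lemma}\label{L:dich}
Assume (A0). If $j\notin\cC_i$, then one of the following holds:
\begin{enumerate}[a)]
\item $u_{ij}\ge\frac14N^\eta(\Delta_i+\Delta_j)$ and $\theta/u_{ij}\le y_i$;
\item $b_{ij}\ge\frac14N^\eta(\Delta_i+\Delta_j)$ and $\frac1N\int_0^T|x_i-x_j|^{1-d}\,\dd t\preceq y_0$.
\end{enumerate}
Moreover, $M_{\gamma,\ell_i}(z_j)\le A_1y_i$ for all $j\ne i$ and all test curves $\gamma$ of $i$. Here $1\le A_1\preceq1$, and $A_1$ does not depend on the configuration.
\end{Lemma}
\begin{proof}
If $u_{ij}\ge s_*$, then a) follows from \eqref{tol} and $\theta/s_*=y_0$.

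Suppose the pair is active and $u_{ij}>w$. The first part of a) follows from \eqref{tol}. For deflected $i$ we have $\theta/u_{ij}\le\theta/s_i\le y_i$, and for trapped $i$ we have $\theta/u_{ij}\le\sqrt\theta\le y_i$. If the pair is active and $u_{ij}\le w$, both particles are trapped and lie in one component. Since $j\notin\cC_i$, we get $u_{ij}>w_{m+1}$, which again gives a).

There remain the inactive pairs with $\hat u_{ij}<s_*$. As (R1) fails,
\[
b_{ij}>(N\hat u_{ij}^2)^{-\frac1{d-1}}\ge(Ns_*^2)^{-\frac1{d-1}}\ge N^\eta r_0.
\]
As (R2) fails, $b_{ij}>w^2/s_i\ge\frac12N^\eta\Delta_i$ if $i$ is marked, and likewise for $j$. This is the first part of b). If $u_{ij}>w$, Lemma \ref{L:pass} bounds the integral in b) by
\[
\preceq(Nb_{ij}^{d-2}u_{ij})^{-1}\le N^{-\frac1{d-1}}u_{ij}^{\frac{d-3}{d-1}}\le y_0.
\]
If $u_{ij}\le w$, it is at most $T/(Nb_{ij}^{d-1})\le Tw^2\le Ty_0$.

The bound on $M$ follows from Lemma \ref{L:pass} in case a), and from $|\gamma-x_j|\ge\frac12|x_i-x_j|$ in case b). If $j\in\cC_i\setminus\{i\}$, then $N\ell_i^d\ge N^{1/6}$, so $M\le T/(N\ell_i^{d-1})\le y_i$.
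\end{proof}

\noindent For $h\in\cD$ let $B_h$ be the set of marked particles with $h/2<\Delta_j\le h$, and put
\[
\omega_{\gamma,h}(z)=1\wedge\Bigl(h^{d-1}\int_0^T(|\gamma-x_z|\vee h)^{-d}\,\dd t\Bigr).
\]
Let $\gamma$ be a test curve of $i$. If $|\gamma-x_j|\le4h$ at some time, then $|\gamma-x_j|\le5h$ during a time at least $\frac T2\wedge\frac h{A_0u_{ij}}$. Hence
\begin{equation}\label{hit}
\min_{t\le T}|\gamma-x_j|\le4h\quad\Longrightarrow\quad 1\wedge u_{ij}^{-1}\preceq\omega_{\gamma,h}(z_j).
\end{equation}

\begin{Definition}\label{D:adm}
Fix $C_1>0$ and put $A=e^{C_1\sqrt{\log N}}$. A configuration is \emph{admissible} if it satisfies (A0) and the following conditions. They are required for every $i$, every test curve $\gamma$ of $i$ and every closed interval $I\subset[0,T]$, with $\ell=\ell_i$.
\begin{itemize}
\item[(A1)] The function $S=\frac1N\sum_{j\ne i}k^\ell(\gamma-x_j)-k^\ell*\rho^N_t(\gamma)$ satisfies $|\int_IS\,\dd t|\le Ay_i$. If $i$ is trapped, then also $\int_I|S|\,\dd t\le C_1\ell|I|+y_i$.
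\item[(A2)] $\int_I\frac1N\sum_{j\ne i}(|\gamma-x_j|\vee\ell)^{-d}\,\dd t\le C_1|I|\log N+AN^{-\eta}$.
\item[(A3)] For $\lambda\in\cD$ and $u\in2^{\mathbb Z}\cap[r_0,4N^{\beta+1}]$, the number of $j\ne i$ with $u_{ij}\le u$ and $\min_I|\gamma-x_j|\le4\lambda$ is at most
\[
A\bigl(1+N(\lambda+u|I|)\lambda^{d-1}(u\wedge1)^d\bigr).
\]
\item[(A4)] For $h\in\cD$ we have $\sum_{j\in B_h\setminus\{i\}}\omega_{\gamma,h}(z_j)\le A$. At each time, at most $A$ particles $j\in B_h\setminus\{i\}$ satisfy $|\gamma-x_j|\le4h$.
\end{itemize}
\end{Definition}

\subsection{Deterministic result}
\begin{proof}[Proof of Proposition \ref{P:det}]
Let $\xi_i=q_i-x_i$. Let $t_*\le T$ be the largest time such that
\begin{equation}\label{boot}
|\xi_i|+|\dot\xi_i|\le\Delta_i\quad\text{on $[0,t_*]$, for all $i$}.
\end{equation}
We show that $|\xi_i|+|\dot\xi_i|\preceq N^{-\eta}\Delta_i$ on $[0,t_*]$. By continuity this forces $t_*=T$, and then \eqref{det1} follows from \eqref{tol} and \eqref{scales}.

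Fix $i$ and write $\ell=\ell_i$, $y=y_i$. In case a) of Lemma \ref{L:dich} we may apply Lemma \ref{L:pass} to the true relative position $q_i-q_j$, with $\zeta=\xi_i-\xi_j$.

\medskip\noindent\emph{Step 1: displacement of the sources.} Let $I\subset[0,t_*]$, and let $\gamma$ be a test curve with $|q_i-\gamma|\le\ell$ on $I$. Put
\[
D_j=\tfrac1N\bigl|k^\ell(q_i-q_j)-k^\ell(\gamma-x_j)\bigr|.
\]
If $\Delta_j\le\ell$, the two arguments differ by at most $2\ell$, and \eqref{kernel} gives
\begin{equation}\label{low}
D_j\le\tfrac CN\bigl(|q_i-\gamma|+|\xi_j|\bigr)(|\gamma-x_j|\vee\ell)^{-d}.
\end{equation}
For the other particles we claim that
\begin{equation}\label{high}
\sum_{j\notin\cC_i,\ \Delta_j>\ell}\int_ID_j\,\dd t\preceq y.
\end{equation}
Such a $j$ is marked, say $j\in B_h$, and the two arguments differ by at most $2h$. By (A4) it suffices to show that $\int_ID_j\preceq y\,\omega_{\gamma,h}(z_j)$.

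If $|\gamma-x_j|>4h$ on $I$, then $D_j\le\frac CNh|\gamma-x_j|^{-d}$. Its integral is at most $CM_{\gamma,\ell}(z_j)\preceq y$. Since $N^{-1}h^{2-d}\le\theta\le y$, it is also at most $Cy\,h^{d-1}\int_0^T(|\gamma-x_j|\vee h)^{-d}\dd t$. Together these give the required bound.

Otherwise $b_{ij}\le8(\Delta_i+\Delta_j)$, so case a) holds. We apply Lemma \ref{L:pass} to both terms of $D_j$, and then \eqref{hit}:
\[
\int_ID_j\,\dd t\preceq\theta/u_{ij}\le y\,(1\wedge u_{ij}^{-1})\preceq y\,\omega_{\gamma,h}(z_j).
\]

\medskip\noindent\emph{Step 2: the near field of a marked particle.} For marked $i$ we claim that
\begin{equation}\label{near}
\frac1N\sum_{j\notin\cC_i}\int_0^{t_*}|k_r-k^\ell|(q_i-q_j)\,\dd t\preceq\ell.
\end{equation}
Fix a scale $b\le2\ell$ in \eqref{split}. If $j\notin\cC_i$ and $|q_i-q_j|\le b$ at some time, then $b_{ij}\le3(\Delta_i+\Delta_j)$. So case a) holds, and $j$ contributes $\preceq(Nb^{d-2}u_{ij})^{-1}$ at this scale. Let $n$ be the number of such $j$ with $u/2<u_{ij}\le u$, where $u\in2^{\mathbb Z}$. If $n>0$, case a) gives $u\ge\Delta_i$ and $N^{2\eta}\theta/u\le\Delta_i$. By (A0), only $O(\log N)$ values of $u$ occur.

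Let $\lambda\le2\Delta_i$ be the smallest dyadic scale that is at least $b\vee(N^{2\eta}\theta/u)$. Cut $[0,t_*]$ into at most $C\Delta_i/\lambda$ intervals of length at most $\lambda/(2\Delta_i)$. By \eqref{boot}, on each of them there is a test curve with $|q_i-\gamma|\le\lambda$. When $|q_i-q_j|\le b$, we have $|\gamma-x_j|\le2\lambda+\Delta_j$.

The particles with $\Delta_j\le\lambda$ are counted by (A3). Those with $\Delta_j>\lambda$ lie in some $B_h$ with $h>\lambda$; by \eqref{hit} and (A4) there are $\preceq1\vee u$ of them per interval. Summing over the intervals and using $u\ge\Delta_i$, we find
\[
n\preceq(1\vee u)\frac{\Delta_i}\lambda+Nu\lambda^{d-1}(u\wedge1)^d.
\]
The contribution of these $n$ particles is therefore
\[
\preceq\frac{\theta\Delta_i}{\lambda(u\wedge1)}+b^{2-d}\lambda^{d-1}(u\wedge1)^d.
\]
The first term is at most $N^{-2\eta}\Delta_i\le\ell$, because both $\lambda u$ and $\lambda$ are at least $N^{2\eta}\theta$. The second is at most $2\ell$ if $\lambda=b$. Otherwise $\lambda\le2N^{2\eta}\theta/u\le w^2/u$, and it is at most $\theta g\le\ell$. Summing over $b$ and $u$ proves \eqref{near}.

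\medskip\noindent\emph{Step 3: deflected particles.} For marked $i$ put
\[
R_i=\frac1N\sum_{j\notin\cC_i}k_r(q_i-q_j)-E^N_t(q_i).
\]
Cut $[0,t_*]$ into at most $CN^\eta$ intervals, each with a test curve such that $|q_i-\gamma|\le\ell$. On each interval, with $S$ as in (A1),
\begin{align*}
|R_i-S|\le{}&\frac1N\sum_{j\notin\cC_i}|k_r-k^\ell|(q_i-q_j)+\sum_{j\notin\cC_i}D_j\\
&+\frac1N\sum_{j\in\cC_i\setminus\{i\}}|k^\ell(\gamma-x_j)|+\bigl|k^\ell*\rho^N_t(\gamma)-E^N_t(q_i)\bigr|.
\end{align*}
Each term has integral $\preceq\ell$ over $[0,t_*]$. For the first term this is \eqref{near}. For the second, use \eqref{low}, (A2), \eqref{high} and $N^\eta y=\ell$. The third occurs only for trapped $i$, and is then at most $CJ/(N\ell^{d-1})\le\ell$. The fourth is at most $(C+L)\ell$, by \eqref{split}. With (A1) we conclude that
\begin{equation}\label{R}
\sup_{t\le t_*}\Bigl|\int_0^tR_i\Bigr|\preceq\ell\quad\text{($i$ deflected)},\qquad
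\int_0^{t_*}|R_i|\preceq\ell\quad\text{($i$ trapped)}.
\end{equation}
A deflected particle satisfies $\ddot\xi_i=E_t^N(q_i)-E_t^N(x_i)+R_i$. So \eqref{gronwall} gives $|\xi_i|+|\dot\xi_i|\preceq\ell=N^{-\eta}\Delta_i$.

\medskip\noindent\emph{Step 4: trapped particles.} All $j\in\cC_i$ have $\cC_j=\cC_i$ and $\ell_j=\ell$. Put
\[
H=\sum_{j\in\cC_i}\bigl(|p_j-v_i|^2+L|q_j-x_i|^2\bigr)+\frac1N\sum_{j\ne l\in\cC_i}\Phi_r(q_j-q_l)+C\theta.
\]
Since $|\Phi_r|/N\le C\theta$, we can choose the last constant so that the last two terms have a positive sum. The forces within the group sum to zero, and their work cancels the derivative of the potential term. Therefore
\begin{align*}
\dot H&=2\sum_{j\in\cC_i}(p_j-v_i)\cdot\bigl(E_t^N(q_j)-E_t^N(x_i)+L(q_j-x_i)+R_j\bigr)\\
&\le2\sqrt L\,H+2\sqrt H\sum_{j\in\cC_i}|R_j|.
\end{align*}
We have $H(0)\preceq w_m^2+\theta\preceq\ell^2$, so \eqref{R} gives $\sqrt H\preceq\ell$ on $[0,t_*]$. The term $j=i$ yields $|\xi_i|+|\dot\xi_i|\preceq N^{-\eta}\Delta_i$.

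\medskip\noindent\emph{Step 5: unmarked particles.} Here $\ell=r_0$ and $k^\ell=k_r$, and we take $\gamma=x_i$. Let $X(t)$ and $V(t)$ be the maxima of $|\xi_i|$ and $|\dot\xi_i|$ over $[0,t]$ and over all unmarked $i$. By (A1), \eqref{high} and \eqref{low},
\[
|\dot\xi_i(t)|\le e^{C\sqrt{\log N}}y_0+C\int_0^tX(s)\,\frac1N\sum_{j\ne i}(|x_i-x_j|\vee r_0)^{-d}\,\dd s.
\]
The superlevel sets of $X$ are intervals. Applying (A2) to them, we bound the integral by $C_1\log N\int_0^tX+AN^{-\eta}X(t)$. By \eqref{boot}, $N^{-\eta}X(t)\le y_0$. Thus
\[
V(t)\le e^{C\sqrt{\log N}}y_0+C\log N\int_0^tX,\qquad X(t)\le\int_0^tV,
\]
and \eqref{gronwall} gives $X+V\preceq y_0=N^{-\eta}r_0$. Hence $t_*=T$.

\medskip\noindent\emph{Step 6: proof of \eqref{det2}.} We may assume that $b\in\cD$ and that the ball contains some $q_i(t)$. Choose a test curve with $|q_i(t)-\gamma(t)|\le b$. Every other particle in the ball satisfies $|\gamma(t)-x_j(t)|\le3b+\Delta_j$. Those with $\Delta_j\le b$ are counted by (A3), with $I=\{t\}$, $\lambda=b$ and the largest $u$. The others are counted by the second part of (A4).
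\end{proof}

\noindent It remains to compare the two mean field flows. The argument is standard, cf.\ \cite{LP,Laz}.

\begin{Lemma}\label{L:flows}
For $\epsilon>0$, large $N$ and $t\le T$, both $\sup_z|\varphi^N_t(z)-\varphi_t(z)|$ and $\|E^N_t-E_t\|_\infty$ are at most $r^{1-\epsilon}$.
\end{Lemma}
\begin{proof}
Let $X(t)$ and $V(t)$ be the suprema over $z$ of the differences in position and in velocity. They are finite because the fields are bounded. Let $|x-x'|\le X$ and $h=2X+2r$. Since $E_t^N=k*(\chi_r*\chi_r*\rho^N_t)$, we can write $E_t^N(x)-E_t(x')=\IE[k(Y)-k(Y')]$, where $|Y-Y'|\le h$ and both random vectors have densities bounded by $C_0$. The event $|Y'|\le2h$ contributes at most $Ch$. On its complement, $|k(Y)-k(Y')|\le Ch|Y'|^{-d}$. Hence
\[
|E_t^N(x)-E_t(x')|\le C(1+|\log r|)(X+r).
\]
Now apply \eqref{gronwall} to $X+r$ and $V$, with $L=C(1+|\log r|)$.
\end{proof}

\section{Typicality}
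In this section $z$ denotes a random point with law $f_0$.

\begin{Lemma}\label{L:vol}
Let $z',z''\in\IR^{2d}$, $a\in\IR^d$ and $\lambda,s>0$. Let $I\subset[0,T]$ be an interval and let $G\ge0$ be integrable on $\IR^d$. Then:
\begin{enumerate}[i)]
\item $\IE[G(x_z(t));\,|z-z'|\le s]\preceq(s\wedge1)^d\|G\|_1$, also for $s=\infty$.
\item $\IP[\min_I|x_z-x_{z'}-a|\le\lambda,\ |z-z'|\le s]\preceq(\lambda+s|I|)\lambda^{d-1}(s\wedge1)^d$.
\item $\IP[\min_{[0,T]}|x_z-x_{z'}|\le\lambda,\ |z-z''|\le s]\preceq\lambda^{d-1}s^{d+1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
i) For $s\ge1$ use $\rho^N_t\le C_0$. For $s<1$ use $f_t^N\le\|f_0\|_\infty$ and $|v_z-v_{z'}|\le A_0s$.

ii) The distance is at most $2\lambda$ at some point of a time grid with spacing $\lambda/(A_0s)$. Apply i) at each grid point.

iii) For $\lambda\ge s$ the bound $Cs^{2d}$ suffices. Let $\lambda<s$ and put $u=|z'-z''|\vee s$. On the event in question $|v_z-v_{z'}|\le2A_0u$. So the times at which $|x_z-x_{z'}|\le2\lambda$ have measure $\succeq\lambda/u$. They belong to the fixed set of times at which $|x_{z'}-x_{z''}|\le3A_0s$. This set has measure $\preceq s/u$, by Lemma \ref{L:pass} if $u>s$ and trivially if $u=s$. Integrating i) over it, we get $(\lambda/u)\,\IP[\dots]\preceq(s/u)\lambda^ds^d$.
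\end{proof}

\subsection{Sparseness of the marked particles}

\begin{Lemma}\label{L:sparse}
Fix $i$ and $h\in\cD$. Let $\omega:\IR^{2d}\to[0,1]$ be measurable; it may depend on $z_i$. Assume that, uniformly in $z_i$, $z'$ and $s\in(0,\infty]$,
\begin{equation}\label{weight}
\IE[\omega(z);\,|z-z'|\le s]\preceq h^{d-1}(s\wedge1)^d.
\end{equation}
Then for every $\beta'>0$ there is a constant $K$ such that
\[
\IP_0\Bigl[\ \sum_{j\ne i\ \mathrm{marked},\ s_j\le w^2/h}\omega(z_j)>K\Bigr]\le N^{-\beta'}.
\]
\end{Lemma}
\begin{proof}
For a sequence $j_0,\dots,j_n$ of distinct particles, $n\ge1$, define the \emph{gaps}
\[
e_l=\min_{l'<l}\hat u_{j_lj_{l'}},\qquad 1\le l\le n.
\]
Let $U\ni i$ be a set of particles. We call the sequence a \emph{$U$-chain} if all gaps are less than $s_*$ and the following two conditions hold.
\begin{itemize}
\item Either no $j_l$ lies in $U$ and $\{j_0,j_1\}$ satisfies (R1) (\emph{type 1}), or $j_0$ is the only member that lies in $U$ (\emph{type 2}).
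\item For each $l\ge2$ there is $\pi(l)<l$ with $j_{\pi(l)}\notin U$ and $b_{j_lj_{\pi(l)}}\le w^2/e_{l-1}$.
\end{itemize}

\noindent\emph{Step 1: every active pair $\{j,j'\}\not\subset U$ lies in a $U$-chain with $e_n\le\hat u_{jj'}$.}
We use induction along the construction of the active pairs. If one of the two particles lies in $U$, or if (R1) holds, the pair itself is such a chain. Otherwise, after exchanging $j$ and $j'$ if necessary, $b_{jj'}\le w^2/\hat u_{jj''}$ for an earlier active pair $\{j,j''\}$. Take the chain of that pair. If it does not contain $j'$, append $j'$, with $j$ as its parent. If it contains $j'$, cut it after the later of $j$ and $j'$. In both cases the last gap is at most $\hat u_{jj'}$.

\medskip\noindent\emph{Step 2: chains are short.}
We count sequences with a fixed $n$, ignoring (R1) and the conditions involving $U$. Fix $\pi$, the nearest predecessor of each member, and the gaps up to a factor $2$. There are $\preceq1$ choices. Integrate over $z_{j_n},\dots,z_{j_2}$ in this order, using Lemma \ref{L:vol} iii). The expected number of sequences is
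\[
\preceq N^2\prod_{l=2}^nN\Bigl(\frac{w^2}{e_{l-1}}\Bigr)^{d-1}e_l^{d+1}\le N^2g^{n-1}w^{1-d}\le N^3g^{n-1}.
\]
Choose a constant $n_0$ so large that the expectation for $n=n_0$ is at most $\frac12N^{-\beta'}$. Initial segments of chains are chains. So outside an event of that probability, all $U$-chains, for all $U$, have $n<n_0$.

\medskip\noindent\emph{Step 3: reordering.}
Suppose that the members of a chain are listed in another order, with gaps $e'_1,\dots,e'_n$. We claim that
\begin{equation}\label{reorder}
\prod_le_l'\le n^n\prod_le_l.
\end{equation}
Suppose that $m$ of the $e_l$ are at most $s$. The corresponding links to nearest predecessors form a forest with $n+1-m$ components, each of diameter at most $ns$. In the new order, every member except the first of its component has gap at most $ns$. So at least $m$ of the $e'_l$ are at most $ns$. Thus the increasing rearrangements of the gaps satisfy $e'_{(m)}\le ne_{(m)}$, which gives \eqref{reorder}.

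\medskip\noindent\emph{Step 4: one chain.}
Let $\Gamma(U)$ be the set of pairs $(\mathbf j,j)$, where $\mathbf j$ is a $U$-chain with $n<n_0$ and $e_n\le w^2/h$, and $j\in\mathbf j\setminus U$. We claim that
\begin{equation}\label{one}
\IE\Bigl[\sum_{(\mathbf j,j)\in\Gamma(U)}\omega(z_j)\Bigm|(z_l)_{l\in U}\Bigr]\preceq|U|\,g.
\end{equation}
Fix $n$, the type, $\pi$, the position of $j$ in the chain and, for type 2, the member $j_0\in U$. The links $\{j_l,j_{\pi(l)}\}$, together with $\{j_0,j_1\}$ for type 1, form a tree on $\mathbf j\setminus U$. Each link imposes a condition $b\le\lambda_l$ on its two ends, where
\[
N\lambda_1^{d-1}=e_1^{-2},\qquad N\lambda_l^{d-1}=g\,e_{l-1}^{1-d}\quad(l\ge2).
\]
In addition, $Nh^{d-1}\le g\,e_n^{1-d}$.

List the tree starting from $j$, so that each later member is linked to an earlier one. For type 2, put $j_0$ in front. Fix the nearest predecessors in this new order, and fix all $e_l$ and $e_l'$ up to a factor $2$. There are $\preceq1$ choices, and those which can occur obey \eqref{reorder} up to a constant.

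Now integrate in the reverse of the new order. Summed over its label, each member after $j$ gives a factor $\preceq N\lambda^{d-1}(e')^{d+1}$, by Lemma \ref{L:vol} iii). Here $\lambda$ belongs to its link to an earlier member, and $e'$ is its new gap. By \eqref{weight}, $j$ gives $\preceq Nh^{d-1}$ for type 1, and $\preceq Nh^{d-1}(e_1')^d$ for type 2. Using \eqref{reorder}, we obtain in total
\[
\preceq g^n\,e_1^{-2}\prod_le_l^2\quad\text{(type 1)},\qquad
\preceq g^n\,(e_1')^{-1}\prod_le_l^2\quad\text{(type 2)}.
\]
Both are $\preceq g$, because $e_l\le1$ and $e_1'\ge\min_le_l$. This proves \eqref{one}.

\medskip\noindent\emph{Step 5: iteration.}
Define $\Sigma_0(U)=1$ and
\[
\Sigma_m(U)=\sum_{(\mathbf j,j)\in\Gamma(U)}\omega(z_j)\,\Sigma_{m-1}(U\cup\mathbf j).
\]
The weight $\omega(z_j)$ and the condition $(\mathbf j,j)\in\Gamma(U)$ depend only on the particles in $U\cup\mathbf j$. Successive conditioning and \eqref{one} therefore give $\IE\,\Sigma_m(\{i\})\preceq g^m$ for each fixed $m$. Choose $m$ so that this expectation is at most $\frac12N^{-\beta'}$, and put $K=2+mn_0$.

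Suppose that all chains are short and that the sum in the lemma exceeds $K$. By Step 1, every $j\notin U$ occurring in that sum belongs to some $(\mathbf j,j)\in\Gamma(U)$. Hence $\sum_{\Gamma(U)}\omega(z_j)\ge K-|U|\ge1$ whenever $|U|\le1+mn_0$. It follows that $\Sigma_m(\{i\})\ge1$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Admissible configurations are typical}

\begin{Proposition}\label{P:typ}
If $C_1$ is large enough, the initial configuration is admissible with probability at least $1-CN^{-\beta}$.
\end{Proposition}
\begin{proof}
\emph{(A0).} By Markov's inequality, $\max_i|z_i|\le N^{\beta+1}$ with probability at least $1-CN^{-\beta}$. A component with more than $J$ particles contains a particle with $J$ others within distance $Jw$. This has probability at most $N(CNw^{2d})^J\le CN^{1-J/(d-1)}\le CN^{-\beta}$.

For the other conditions, fix $i$ and condition on $z_i$. Fix $\gamma=x_i+a$ with $a\in\Lambda$, the scales $\ell,\lambda,h,u$, and an interval $I$ whose ends lie on a time grid of spacing at most $N^{-\beta-3}$. The number of choices is polynomial in $N$. It therefore suffices to bound each failure probability by $N^{-\beta'}$, with $\beta'$ arbitrarily large.

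Rounding times to the grid is harmless. It changes the integrals in (A1) and (A2) by $O(N^{-1})$. It changes $u|I|$ by less than $r_0$ and, by (A0), it changes the relative positions by less than $r_0$.

\medskip\noindent\emph{(A1) and (A2).} Let $O_b(z)$ be the time during which $|\gamma-x_z|\le b$, for $b\in\cD$. By Lemma \ref{L:pass}, $O_b\preceq b/|z-z_i|$ if $|z-z_i|\ge N^\eta w$. We split according to $|z-z_i|$ and use Lemma \ref{L:vol} i):
\[
\IE\,O_b^2\preceq b^d(N^\eta w)^d+\sum_{s\in2^{\mathbb Z}}\frac bs\,b^d(s\wedge1)^d\preceq b^{d+1}.
\]
Here we used $(N^\eta w)^d\le w^2\le b$. Now $M=M_{\gamma,\ell}$ is at most $\frac CN(1+\sum_{b\in\cD}b^{1-d}O_b)$. Minkowski's inequality gives $N\,\IE M^2\preceq N^{-1}r_0^{3-d}=N^{-\kappa}r_0^2$. Hence $N\,\IE M^2\le y^2$, where $y=N^{-\eta}\ell$.

Let $G$ be $k^\ell$ or $\ell(|\cdot|\vee\ell)^{-d}$, and put $Y_j=\frac1N\int_IG(\gamma-x_j)\,\dd t$. Then $|Y_j|\le CM(z_j)$. The variables $Y_j1_{M(z_j)\le A_1y}$, $j\ne i$, are independent and bounded by $CA_1y$, and their total variance is at most $Cy^2$. By Bernstein's inequality, their sum is within $CA_1y\log N$ of its mean, except with probability $N^{-\beta'}$. The truncation changes the mean by at most $CN\,\IE M^2/(A_1y)\le Cy$.

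For $\ell=\ell_i$ and a test curve $\gamma$, Lemma \ref{L:dich} shows that the truncation removes no term. The untruncated mean is $\frac{N-1}N\int_IG*\rho^N_t(\gamma)\,\dd t$. For the second choice of $G$ it is at most $C\ell|I|\log N$. This proves (A2) and the first part of (A1).

For the second part we may assume $N\ell^d\ge N^{1/6}$. At a fixed time, $S$ is, up to $O(1/N)$, a sum of independent centred terms bounded by $C\ell^{1-d}/N$, with total variance at most $C\ell^{2-d}/N$. So $\IP[|S|>\ell]\le Ce^{-cN\ell^d}$. Since $|S|\le CN$, Markov's inequality gives $\int_0^T|S|1_{|S|>\ell}\,\dd t\le y$, except with probability $N^{-\beta'}$.

\medskip\noindent\emph{(A3).} This follows from Lemma \ref{L:vol} ii) and Chernoff's bound for a binomial variable.

\medskip\noindent\emph{(A4).} By \eqref{tol}, $j\in B_h$ implies $s_j\le w^2/h$. We apply Lemma \ref{L:sparse} to $\omega_{\gamma,h}$ and, at each grid time $t$, to the indicator of $\{|\gamma(t)-x_z(t)|\le5h\}$. Condition \eqref{weight} follows from Lemma \ref{L:vol} i). In the case of $\omega_{\gamma,h}$, the kernel has integral $O(\log N)$ on the unit ball. Outside that ball it is at most $1$, and we use $\IP[|z-z'|\le s]\le C(s\wedge1)^{2d}$.
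\end{proof}

\noindent For the initial distance we use a special case of \cite[Theorem 2]{FG}.

\begin{Theorem}[Fournier and Guillin]
Let $f_0$ be a probability measure on $\IR^{2d}$, $d\ge3$, with a finite moment of order $\nu>4$. For each $\epsilon'\in(0,\nu)$ there are $c,C>0$ such that, for $0<x\le1$,
\[
\IP_0\bigl[W_2^2(\mu^N_0,f_0)\ge x\bigr]\le Ce^{-cNx^d}+CN(Nx)^{-(\nu-\epsilon')/2}.
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $\epsilon\le\frac1{4d}$. Take $\beta=\nu$, $x=N^{-1/d+\epsilon}$ and $\epsilon'$ small. With the stated probability, the configuration is admissible and $W_2(\mu_0^N,f_0)\le N^{-1/(2d)+\epsilon/2}$. By \eqref{det1} and the Lipschitz bound on $\varphi_t^N$,
\[
W_2(\mu^N_t,f^N_t)\le N^{-\frac1{2(d-1)}}+A_0W_2(\mu_0^N,f_0)\le N^{-\frac1{2d}+\epsilon}.
\]
Lemma \ref{L:flows} now gives \eqref{main1} and \eqref{main2}.

For the field, write $k_r=(k_r-k^\ell)+k^\ell$ with $\ell\in\cD$, $\ell\le\frac12$. We estimate the first part by \eqref{split} and \eqref{det2}, and the second by $\|\nabla k^\ell\|_\infty\le C\ell^{-d}$. This yields
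\begin{align*}
\|E^\mu_t-E_t^N\|_\infty&\preceq\sum_{b\in\cD,\,b\le2\ell}\frac{1+Nb^d}{Nb^{d-1}}+\ell^{-d}W_2(\mu^N_t,f^N_t)\\
&\preceq N^{-\kappa}+\ell+\ell^{-d}N^{-\frac1{4d}}.
\end{align*}
Choosing $\ell$ of order $N^{-1/(4d(d+1))}$ and using Lemma \ref{L:flows}, we obtain \eqref{main3}.
\end{proof}

\section{Necessity of a cut-off}
\begin{proof}[Proof of Theorem \ref{T:neg}]
i) The ball of radius $2r$ around $q_1(t)$ contains at least the charge $1/N$ of $\frac1N\sum_j(\chi_r*\chi_r)(\cdot-q_j)$, and at most the charge $Cr^d$ of $\rho_t$. Apply Gauss's law to $E^\mu_t-E_t$ on its boundary.

\medskip\noindent ii) We show that a pair collapses almost immediately. Let $V$ bound the initial speeds, and put
\[
b=BN^{-2/d},\qquad b_1=B_1b,\qquad \varrho=N^{-\frac3{2d}-\frac1{4d^2}},\qquad \tau^2=4N(2b)^d.
\]
Here $B_1$ is a large constant depending on $d$. We need $Nb_1^{d-2}$ to be smaller than a constant depending on $d$ and $V$; in particular, $2(V+1)\tau\le b$ then holds. For $d\ge5$ this is true for any $B$ once $N$ is large. For $d=4$ we take $B$ small. Note that $r\ll b\le b_1\ll\varrho$.

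The spatial support of $f_0$ can be divided into $n\le Cb^{-d}$ sets of diameter at most $b$. The probability that no two particles lie in the same set is at most $e^{-N(N-1)/2n}\le e^{-cB^d}$. Moreover $N^2r^d\to0$ and $N^3\varrho^{2d}\to0$. So, with probability at least $1-e^{-cB^d}-o(1)$, the initial positions have three properties: some distance is at most $b$; all distances are at least $4r$; and no three particles lie within $10\varrho$ of each other. Call a pair \emph{close} if its initial distance is at most $b_1$.

Let $t_1\le\tau$ be the largest time up to which all distances are at least $2r$, the members of close pairs have moved by at most $3b_1$, and all other particles have moved by at most $b_1/8$. Up to $t_1$ all forces are exactly Newtonian. Each particle has initially at most one neighbour within distance $\varrho$. Among the remaining particles, the $m$-th nearest stays at distance at least $c\varrho m^{1/d}$. Their total force is therefore at most
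\[
F:=C(N^{1/d}\varrho)^{1-d}\le N^{\frac12-\frac1{4d^2}}.
\]
Thus $F\tau\to0$ and $FNb_1^{d-1}\to0$.

Consider a particle that is in no close pair. Its neighbour, if it has one, is in no close pair either, and stays at distance at least $3b_1/4$. So the particle moves by at most
\[
(V+1)\tau+\frac{C\tau^2}{Nb_1^{d-1}}\le(B_1^{-1}+CB_1^{-d})\,b_1<b_1/8.
\]

For a close pair let $\xi=q_i-q_j$ and $R=|\xi|\le7b_1$. The angular momentum of $\xi$ has modulus at most $2Vb_1+14b_1F\tau\le(2V+1)b_1$. Since $d\ge4$ and $Nb_1^{d-2}$ is small,
\begin{equation}\label{fall}
\ddot R\le\frac{(2V+1)^2b_1^2}{R^3}-\frac2{NR^{d-1}}+2F\le-\frac1{NR^{d-1}}.
\end{equation}
In particular $R\le R(0)+b$. The centre of the pair moves by at most $b$, so its members move by less than $3b_1$. Hence neither bound on the displacements is attained. For a pair with $R(0)\le b$, \eqref{fall} gives $R(t)\le2b-t^2/(2N(2b)^{d-1})$, which is negative at $t=\tau$. It follows that $t_1<\tau\le T$, and that some close pair has $R(t_1)=2r$.

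For this pair $R$ is concave, with maximum at least $4r$. We multiply \eqref{fall} by $\dot R$ and integrate from the time of the maximum to $t_1$. This gives $\dot R(t_1)^2\ge cN^{-1}r^{2-d}$. Therefore
\[
\int|p|^2\,\dd\mu^N_{t_1}\ge cN^{-2}r^{2-d}\to\infty.
\]
On the other hand $\int|p|^2\,\dd f_t$ is bounded, because $E_t$ is. The lower bound on $W_2$ follows, with $c$ independent of $B$. For $d\ge5$, let $B\to\infty$ after $N\to\infty$.
\end{proof}

\end{document}
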